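\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\def\xdif{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{{\bf U}}
\newcommand{\W}{{\bf W}}
\newcommand{\V}{\widetilde{\bf U}}
\newcommand{\ez}{{\bf e}_z}
\newcommand{\Ge}{{\widetilde G}}
\newcommand{\tPhi}{{\widetilde \Phi}}
\newcommand{\HDiv}{{H({\rm div},\Omega)}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mV}{{\mathcal V}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the well-posedness and equivalence of two formulations for hydro-acoustic waves and tsunamis}
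\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the acoustic and gravity waves that a moving seabed generates in a stratified ocean with a free surface.
Dubois, Imperiale, Mangeney and Sainte-Marie showed that their velocity field can be computed from a generalized potential, by adding an artificial dissipation and letting it tend to zero.
In this paper, we give a direct proof.
The potential is constructed by one Duhamel formula.
At each fixed time, its equation is then read as a Green's formula, which gives both the regularity of the velocity and its value on the seabed.
The proof also shows that the two formulations are well posed, removes one compatibility condition, and recovers the potential from the velocity.
\end{abstract}

\section*{Introduction}

We revisit the analysis of a linear model that couples tsunamis with sound waves in the ocean.
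Submarine earthquakes and landslides produce both kinds of waves, and since sound travels faster it may serve as a warning.
The model was derived from the compressible Euler equations in \cite{DIMBS}.
It is a Galbrun equation without mean flow, forced through an essential boundary condition.

For the transient Galbrun equation, a uniform mean flow is treated by regularization in \cite{BBJ}, and solutions are built from the linearized Euler equations in \cite{HB}.
The present problem is analyzed by Dubois, Imperiale, Mangeney and Sainte-Marie in \cite{DIMS}.
They introduce a second formulation, for a generalized potential $\Phi$, in which the seabed condition is natural.
Their main result \cite[Theorem 4.1]{DIMS} states that a first-order operator $G^*$ maps $\Phi$ to the unique solution of the velocity problem.\footnote{Statement numbers, equation numbers and descriptions of proofs refer to the arXiv version of \cite{DIMS}.}

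Their proof, the only one we know of, looks for a lifting of the boundary datum and meets the difficulty that the range of $G^*$ need not be closed.
It therefore introduces two dissipative problems with enlarged operators, and builds a lifting from a projection on an infinite-dimensional kernel and a Poincar\'e-type inequality.
The two problems are related by von Neumann's theorem, first for volume sources and then for boundary sources.
Finally, the dissipation is removed by uniform estimates and weak compactness.

In this work, we prove the theorem without these steps.
We observe that the weak equation for $\Phi$ \emph{is} a Green's formula for the field $G^*\Phi$, as soon as $\partial_t^2\Phi$ is square integrable.
Hence only one evolution problem has to be solved, and no limit is taken.
No result of \cite{DIMS} is used: we rely on the usual trace theorems, elementary Hilbert space theory and Stone's theorem with Duhamel's formula.

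The tools are classical, and our contribution is the way they are combined for this problem.
The reduction of boundary data to a volume source goes back at least to \cite{Fat}.
The closest construction to ours is in \cite[Sections 3 and 4]{HQSS}, where acoustic transmission problems are solved with a coercive elliptic problem and a group of isometries.
The skew-adjoint block operator that we use is studied systematically in \cite{PTW}.
The uniqueness argument is a variant of the one in \cite[Chapter 3, Section 8]{LM}.

The paper has the following structure.
We end this introduction by recalling the {\bf velocity-field formulation} and the {\bf potential-based formulation}.
Section \ref{sec:prelim} introduces the operators and proves the Green's formula together with its converse.
The potential is constructed in Section \ref{sec:potential}.
Section \ref{sec:velocity} states the weak velocity problem and proves the main theorem.

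\subsection*{Velocity-field formulation}

For $d=2$ or $3$, the ocean at rest occupies
\[
\Omega=\{({\bf x},z)\in\R^{d-1}\times\R \ | \ z_b({\bf x})<z<H\},
\]
where $z_b$ is Lipschitz, $\nabla z_b$ has bounded support, and $0\le z_b\le H_-<H$.
The surface $\{z=H\}$ and the seabed $\{z=z_b({\bf x})\}$ are denoted $\Gamma_s$ and $\Gamma_b$, with outward unit normals ${\bf n}_s$ and ${\bf n}_b$.
The density $\rho_0\in C^1([0,H])$ and the sound speed $c_0\in C^0([0,H])$ are positive functions of $z$, and $g>0$ is the gravity.
The stratification is stable, which means that
\begin{equation}\label{eq:N}
N^2=-\frac{g}{\rho_0}\frac{d\rho_0}{dz}-\frac{g^2}{c_0^2}\ge0 .
\end{equation}
The nonnegative root $N$ is bounded.
We write $\ez$ for the vertical unit vector and $U_z=\U\cdot\ez$.
Given the seabed motion $u_b$, the velocity $\U$ has zero initial data and satisfies, on a finite time interval $(0,T)$,
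\begin{gather*}
\rho_0\,\partial_t^2\U-\nabla\big(\rho_0c_0^2\,\nabla\cdot\U-\rho_0gU_z\big)-\nabla\cdot(\rho_0g\U)\,\ez=0\quad\text{in }\Omega,\\
\U\cdot{\bf n}_b=u_b\quad\text{on }\Gamma_b,\qquad \nabla\cdot\U=0\quad\text{on }\Gamma_s .
\end{gather*}

\subsection*{Potential-based formulation}

The unknowns are now two scalar fields $\varphi$ and $\psi$, again with zero initial data.
With the abbreviation $\U=-\nabla\varphi+N(\psi+N\varphi/g)\,\ez$, the equations read
\begin{gather*}
\partial_t^2\varphi+c_0^2\,\nabla\cdot\U-gU_z=0,\qquad \partial_t^2\psi+NU_z=0\quad\text{in }\Omega,\\
\U\cdot{\bf n}_b=u_b\quad\text{on }\Gamma_b,\qquad \partial_t^2\varphi-g\,\U\cdot{\bf n}_s=0\quad\text{on }\Gamma_s .
\end{gather*}
Both formulations are understood in the weak sense of \cite{DIMS}, which is recalled below.

\section{Preliminary definitions and results}\label{sec:prelim}

All spaces are real, the domain of an operator carries its graph norm, and a prime denotes a time derivative.

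\subsection{Spaces, traces and operators}

We use the standard trace theory, see e.g.\ \cite{GR}.
Since $\Gamma_s$ and $\Gamma_b$ are a positive distance apart, the pair of traces $(\gamma_{0,s},\gamma_{0,b})$ maps $H^1(\Omega)$ continuously onto $H^{1/2}(\Gamma_s)\times H^{1/2}(\Gamma_b)$.
A field $\U\in\HDiv$ has normal traces $\gamma_{1,s}\U\in H^{-1/2}(\Gamma_s)$ and $\gamma_{1,b}\U\in H^{-1/2}(\Gamma_b)$, uniquely determined by
\begin{equation}\label{eq:traces}
\int_\Omega\big(q\,\nabla\cdot\U+\U\cdot\nabla q\big)\xdif x
=\langle\gamma_{1,s}\U,\gamma_{0,s}q\rangle_{\Gamma_s}+\langle\gamma_{1,b}\U,\gamma_{0,b}q\rangle_{\Gamma_b},
\qquad\forall\,q\in H^1(\Omega).
\end{equation}

Velocities belong to $\mH=L^2(\Omega)^d$, and potentials $\Phi=(\varphi,\psi,\gamma)$ to $\mG=L^2(\Omega)\times L^2(\Omega)\times L^2(\Gamma_s)$.
These Hilbert spaces have the norms
\[
\|\U\|_\mH^2=\int_\Omega\rho_0|\U|^2\xdif x,\qquad
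\|\Phi\|_\mG^2=\int_\Omega\rho_0\Big(\frac{\varphi^2}{c_0^2}+\psi^2\Big)\xdif x+\int_{\Gamma_s}\frac{\rho_0}{g}\gamma^2\xdif s .
\]
As in \cite{DIMS}, the operator $\Ge$ from $\mH$ to $\mG$ is given by
\[
\mD(\Ge)=\{\U\in\HDiv \ | \ \gamma_{1,s}\U\in L^2(\Gamma_s)\},\qquad
\Ge\U=\big(c_0^2\,\nabla\cdot\U-gU_z,\ NU_z,\ -g\,\gamma_{1,s}\U\big),
\]
and $G$ is its restriction to $\mD(G)=\{\U\in\mD(\Ge) \ | \ \gamma_{1,b}\U=0\}$.
In the other direction, we define the operator $K:\mV\subset\mG\to\mH$ by
\[
\mV=\{(\varphi,\psi,\gamma_{0,s}\varphi) \ | \ \varphi\in H^1(\Omega),\ \psi\in L^2(\Omega)\},\qquad
K\Phi=-\nabla\varphi+N\Big(\psi+\frac Ng\varphi\Big)\ez .
\]
It will be identified with $G^*$.
Since $N$ and $\gamma_{0,s}$ are bounded, the graph norm on $\mV$ is equivalent to $\|\varphi\|_{H^1(\Omega)}+\|\psi\|_{L^2(\Omega)}$.
Hence $K$ is closed, and the bilinear form
\[
b(u,\Phi)=\langle u,\gamma_{0,b}(\rho_0\varphi)\rangle_{\Gamma_b}
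\]
is continuous on $H^{-1/2}(\Gamma_b)\times\mV$.

\subsection{A Green's formula and its converse}

The next lemma contains the only computation in the space variables.

\begin{lmm}\label{lem:green}
For $\U\in\mH$, $F\in\mG$ and $u\in H^{-1/2}(\Gamma_b)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\U\in\mD(\Ge)$, $\ \Ge\U=F$ and $\gamma_{1,b}\U=u$;
\item[(ii)] $(F,\Phi)_\mG=(\U,K\Phi)_\mH+b(u,\Phi)$ for all $\Phi\in\mV$.
\end{itemize}
\end{lmm}

\begin{proof}
Write $F=(F_1,F_2,F_3)$ and $q=\rho_0\varphi$.
As $\Phi$ ranges over $\mV$, the pair $(q,\psi)$ ranges over $H^1(\Omega)\times L^2(\Omega)$.
By \eqref{eq:N} we have
\[
\rho_0K\Phi=-\nabla q+\Big(\rho_0N\psi-\frac{g}{c_0^2}\,q\Big)\ez .
\]
Separating the terms in $\psi$ from those in $q$, we see that (ii) holds if and only if $F_2=NU_z$ and
\[
\int_\Omega\Big(q\,\frac{F_1+gU_z}{c_0^2}+\U\cdot\nabla q\Big)\xdif x
=-\int_{\Gamma_s}\frac{F_3}{g}\,\gamma_{0,s}q\xdif s+\langle u,\gamma_{0,b}q\rangle_{\Gamma_b},
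\qquad\forall\,q\in H^1(\Omega).
\]
Taking first $q\in C_c^\infty(\Omega)$ and then comparing with \eqref{eq:traces}, we find that the last identity is equivalent to
\[
\U\in\HDiv,\qquad\nabla\cdot\U=\frac{F_1+gU_z}{c_0^2},\qquad\gamma_{1,s}\U=-\frac{F_3}{g},\qquad\gamma_{1,b}\U=u .
\]
Together with $F_2=NU_z$, this is (i).
\end{proof}

\begin{crllr}\label{cor:adjoint}
The operator $G$ is closed and densely defined, and $G^*=K$, with $\mD(G^*)=\mV$.
\end{crllr}

\begin{proof}
The space $\mV$ is dense in $\mG$.
Indeed, if $F\perp\mV$, testing with $\varphi,\psi\in C_c^\infty(\Omega)$ gives $F_1=F_2=0$; then $F_3$ is orthogonal in $L^2(\Gamma_s)$ to $H^{1/2}(\Gamma_s)$, so $F_3=0$.
Lemma \ref{lem:green} with $u=0$ now says that $G=K^*$.
As $K$ is closed, its adjoint $G$ is closed and densely defined, and $G^*=K^{**}=K$.
\end{proof}

\subsection{Two classical facts on evolution equations}

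For existence we use the following textbook result \cite[Theorem 3.2.3 and Proposition 4.1.6]{CH}, which involves no boundary data.

\begin{thrm}[Stone, Duhamel]\label{th:stone}
A skew-adjoint operator $A$ on a Hilbert space $X$ generates a strongly continuous group of isometries $e^{tA}$.
For $f\in H^1(0,T;X)$, the function $x(t)=\int_0^te^{sA}f(t-s)\xdif s$ belongs to $C^1([0,T];X)\cap C^0([0,T];\mD(A))$ and satisfies $x'=Ax+f$, $x(0)=0$.
\end{thrm}

The map $f\mapsto x$ is continuous between these spaces, because $x'(t)=e^{tA}f(0)+\int_0^te^{sA}f'(t-s)\xdif s$ and $Ax=x'-f$.

For uniqueness, one lemma serves both formulations.
In each weak wave equation below, with unknown $w$ and test function $v$, the equation implies that $t\mapsto(w'(t),v)$ is in $H^1(0,T)$.
As usual, $w'(0)=0$ means that this function vanishes at $t=0$ for every $v$.

\begin{lmm}\label{lem:unique}
Let $S:\mD(S)\subset X\to Y$ be a closed, densely defined operator between separable Hilbert spaces.
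If $w\in L^2(0,T;\mD(S))\cap H^1(0,T;X)$ satisfies $w(0)=w'(0)=0$ and
\[
\frac{d^2}{dt^2}(w,v)_X+(Sw,Sv)_Y=0\quad\text{in }\mD'(0,T),\qquad\forall\,v\in\mD(S),
\]
then $w=0$.
\end{lmm}

\begin{proof}
Let $y(t)=\int_0^tSw(s)\xdif s$.
One integration in time gives $(w'(t),v)_X+(y(t),Sv)_Y=0$ for almost every $t$.
Since $\mD(S)$ is separable, the exceptional set can be chosen independent of $v$.
We may thus take $v=w(t)$, which gives $\frac{d}{dt}\big(\|w\|_X^2+\|y\|_Y^2\big)=0$.
Both $w$ and $y$ vanish at $t=0$, hence $w=0$.
\end{proof}

\section{Study of the potential-based formulation}\label{sec:potential}

\subsection{Variational formulation}

The potential-based problem is to find $\Phi\in L^2(0,T;\mV)\cap H^1(0,T;\mG)$ such that
\begin{gather}
\frac{d^2}{dt^2}(\Phi,\tPhi)_\mG+(G^*\Phi,G^*\tPhi)_\mH+b(u_b,\tPhi)=0\quad\text{in }\mD'(0,T),\qquad\forall\,\tPhi\in\mV,\label{eq:P}\\
\Phi(0)=\Phi'(0)=0.\label{eq:P0}
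\end{gather}

\begin{rmrk}
Equation \eqref{eq:P} is the variational formulation (2.6) of \cite{DIMS}.
Its abstract restatement (2.8)--(2.10) is said there to be the same equation, but the source is printed as $\langle u_b,\gamma_{0,b}\tilde\varphi\rangle_{\Gamma_b}$ on the right-hand side, so a factor $-\rho_0$ is missing.
Read literally, that restatement is \eqref{eq:P} with the datum $-u_b/\rho_0$.
Multiplication by $\rho_0^{\pm1}$ is bounded on $H^{\pm1/2}(\Gamma_b)$, so our results cover this reading too, and the normal velocity on the seabed is then $-u_b/\rho_0$.
\end{rmrk}

\subsection{Existence, uniqueness and regularity}

\begin{prpstn}\label{prop:P}
Let $u_b\in H^2(0,T;H^{-1/2}(\Gamma_b))$ with $u_b(0)=0$.
Then \eqref{eq:P}--\eqref{eq:P0} has a unique solution.
It satisfies
\begin{equation}\label{eq:regP}
\Phi\in C^2([0,T];\mG)\cap C^1([0,T];\mV),
\end{equation}
and depends continuously on $u_b$ in this space.
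\end{prpstn}

\begin{proof}
Uniqueness is Lemma \ref{lem:unique} with $S=G^*$.
For existence, the Riesz theorem in $\mV$ defines $R(t)\in\mV$ by
\begin{equation}\label{eq:riesz}
(R(t),\tPhi)_\mG+(G^*R(t),G^*\tPhi)_\mH=-b(u_b(t),\tPhi),\qquad\forall\,\tPhi\in\mV .
\end{equation}
The map $u_b(t)\mapsto R(t)$ is linear, bounded and independent of $t$, so $R\in H^2(0,T;\mV)$ and $R(0)=0$.
On $\mH\times\mG$, consider the operator
\[
A=\begin{pmatrix}0&G^*\\-G&0\end{pmatrix},\qquad\mD(A)=\mD(G)\times\mV .
\]
It is skew-adjoint, because $G^{**}=G$.
We apply Theorem \ref{th:stone} to $f=(-G^*R',R)\in H^1(0,T;\mH\times\mG)$ and obtain a pair $(\W,P)$ with
\begin{equation}\label{eq:system}
\W'=G^*(P-R'),\qquad P'=-G\W+R,\qquad\W(0)=0,\quad P(0)=0,
\end{equation}
and $P\in C^1([0,T];\mG)\cap C^0([0,T];\mV)$.
Then $\Phi(t)=\int_0^tP(s)\xdif s$ satisfies \eqref{eq:P0} and \eqref{eq:regP}.
The first equation of \eqref{eq:system} integrates to $\W=G^*(\Phi-R)$.
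The second one therefore gives, for $\tPhi\in\mV$,
\[
(\Phi'',\tPhi)_\mG=-\big(G^*(\Phi-R),G^*\tPhi\big)_\mH+(R,\tPhi)_\mG=-(G^*\Phi,G^*\tPhi)_\mH-b(u_b,\tPhi),
\]
where we used \eqref{eq:riesz}. This is \eqref{eq:P}.
Finally, each of the maps $u_b\mapsto R\mapsto f\mapsto P\mapsto\Phi$ is continuous.
\end{proof}

\begin{rmrk}
Without its first term, \eqref{eq:riesz} is the non-coercive problem that motivates the dissipation in \cite{DIMS}.
Keeping this term only adds the source $R$ in \eqref{eq:system}.
This is why the range of $G^*$ plays no role here.
\end{rmrk}

The next corollary is not needed for the main theorem.
It shows that we also recover the well-posedness for rougher data stated in \cite[Proposition 2.1]{DIMS}.

\begin{crllr}
For every $u_b\in H^1(0,T;H^{-1/2}(\Gamma_b))$, the problem \eqref{eq:P}--\eqref{eq:P0} has a unique solution, which belongs to $C^1([0,T];\mG)\cap C^0([0,T];\mV)$.
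\end{crllr}

\begin{proof}
Let $\Theta$ be given by Proposition \ref{prop:P} for the datum $\int_0^tu_b(s)\xdif s$.
Then $\Phi=\Theta'$ has the stated regularity and satisfies \eqref{eq:P} and $\Phi(0)=0$.
The equation for $\Theta$ at $t=0$ gives $\Phi'(0)=\Theta''(0)=0$.
Uniqueness is again Lemma \ref{lem:unique}.
\end{proof}

\section{From the potential to the velocity field, and back}\label{sec:velocity}

\subsection{Variational formulation}

The velocity-field problem of \cite{DIMS} is to find $\U\in L^2(0,T;\mD(\Ge))\cap H^1(0,T;\mH)$ such that
\begin{gather}
\frac{d^2}{dt^2}(\U,\V)_\mH+(\Ge\U,G\V)_\mG=0\quad\text{in }\mD'(0,T),\qquad\forall\,\V\in\mD(G),\label{eq:V}\\
\gamma_{1,b}\U=u_b\quad\text{a.e. in }(0,T),\label{eq:Vb}\\
\U(0)=\U'(0)=0.\label{eq:V0}
\end{gather}

\subsection{The main theorem}

The first assertion below is \cite[Theorem 4.1]{DIMS}, without its additional hypothesis $u_b'(0)=0$.
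Formula \eqref{eq:back} gives the converse direction, which is left at a formal level in \cite{DIMS}.

\begin{thrm}\label{th:main}
Let $u_b\in H^2(0,T;H^{-1/2}(\Gamma_b))$ with $u_b(0)=0$.
If $\Phi$ solves \eqref{eq:P}--\eqref{eq:P0}, then the problem \eqref{eq:V}--\eqref{eq:V0} has exactly one solution, namely $\U=G^*\Phi$.
This solution belongs to $C^1([0,T];\mH)\cap C^0([0,T];\mD(\Ge))$ and depends continuously on $u_b$ in this space.
Conversely,
\begin{equation}\label{eq:back}
\Phi(t)=-\int_0^t(t-s)\,\Ge\U(s)\xdif s .
\end{equation}
\end{thrm}

\begin{proof}
By Proposition \ref{prop:P}, the field $\U=G^*\Phi$ is in $C^1([0,T];\mH)$ and satisfies \eqref{eq:V0}.
Moreover, \eqref{eq:P} holds at every $t\in[0,T]$ and reads
\[
(-\Phi''(t),\tPhi)_\mG=(\U(t),G^*\tPhi)_\mH+b(u_b(t),\tPhi),\qquad\forall\,\tPhi\in\mV .
\]
This is assertion (ii) of Lemma \ref{lem:green}. Hence
\begin{equation}\label{eq:key}
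\U(t)\in\mD(\Ge),\qquad\Ge\U(t)=-\Phi''(t),\qquad\gamma_{1,b}\U(t)=u_b(t).
\end{equation}
This proves \eqref{eq:Vb}, and two integrations in time give \eqref{eq:back}.
Since $\U=G^*\Phi$ and $\Ge\U=-\Phi''$, the regularity of $\U$ and its continuous dependence on $u_b$ follow from those of $\Phi$.

Next, for $\V\in\mD(G)$ we have $(\U,\V)_\mH=(\Phi,G\V)_\mG$.
Differentiating twice and using \eqref{eq:key}, we obtain
\[
\frac{d^2}{dt^2}(\U,\V)_\mH=(\Phi'',G\V)_\mG=-(\Ge\U,G\V)_\mG ,
\]
which is \eqref{eq:V}.
Finally, the difference of two solutions of \eqref{eq:V}--\eqref{eq:V0} belongs to $L^2(0,T;\mD(G))$ by \eqref{eq:Vb}, so it vanishes by Lemma \ref{lem:unique} with $S=G$.
\end{proof}

\section{Conclusion}

We have obtained the well-posedness of the two formulations of \cite{DIMS}, and the passage from each to the other, by solving a single evolution equation.
The proof shows that both formulations come from the system
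\[
\U=G^*\Phi,\qquad\Phi''=-\Ge\U,\qquad\gamma_{1,b}\U=u_b,
\]
by eliminating one unknown.
The ocean model enters only through Lemma \ref{lem:green}, the fact that $K$ is closed and densely defined, and the continuity of $b$.
The same proof therefore applies to any other wave model with these three properties.

\end{document}
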